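\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dds}{\frac{d^2}{ds^2}\Big|_{s=0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the density of positive Lyapunov exponents]{A short proof of the density of positive Lyapunov exponents for symplectic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of D.~Xu: over any non-periodic base, symplectic, Hermitian-symplectic and pseudo unitary cocycles with a positive Lyapunov exponent are dense in every ample regularity class. The proof computes one second derivative in two ways. It needs no Kotani theory, and it treats periodic and non-periodic orbits together.
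\end{abstract}

\maketitle

\section{Introduction and main result}

Let $X$ be a compact metric space and let $f$ be a homeomorphism of $X$ preserving a Borel probability measure $\mu$. A continuous map $A$ from $X$ to a matrix group $G$ defines a linear cocycle $(x,v)\mapsto(f(x),A(x)v)$. Its iterates and its top Lyapunov exponent are
\[
A^n(x)=A(f^{n-1}x)\cdots A(x),\qquad
L(A)=L(f,\mu,A)=\lim_{n\to\infty}\frac1n\int_X\ln\norm{A^n(x)}\,d\mu(x).
\]
Here $\norm{\cdot}$ is the operator norm; for a matrix-valued function on $X$ it denotes the supremum of that norm. In the groups considered below every element has norm at least $1$, so $L\geq0$. The question is whether, with $(f,\mu)$ fixed, a small perturbation of $A$ in a given regularity class makes $L$ positive.

For random products, positivity goes back to H.~Furstenberg \cite{F}. For hyperbolic bases, see M.~Viana \cite{V} and M.~Bessa et al.\ \cite{BBC}. Over a general base the question was settled for $SL(2,\RR)$ by A.~Avila \cite{A}, building on his work with D.~Damanik \cite{AD}, and for symplectic groups by D.~Xu \cite{X}. We give a simpler proof of Xu's theorem. Its case $d=1$ is Avila's.

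\subsection{Main result for symplectic cocycles}
Put
\[
J=\begin{pmatrix}0&I_d\\-I_d&0\end{pmatrix},\qquad H=\begin{pmatrix}I_d&0\\0&-I_d\end{pmatrix}.
\]

\begin{definition}
The group $Sp(2d,\RR)$ consists of the real matrices with $M^TJM=J$. The groups $HSp(2d)$ and $U(d,d)$ consist of the complex matrices with $M^*JM=J$ and $M^*HM=H$ respectively. Their subgroups of determinant one are $SHSp(2d)$ and $SU(d,d)$.
\end{definition}

Regularity classes are described by the following notion from \cite{A,X}, which covers the usual H\"older, smooth and analytic spaces. We write $\g$ for the Lie algebra of $G$.

\begin{definition}
Let $\mathfrak B$ be a topological space continuously included in $C(X,G)$. It is \emph{ample} if some dense linear subspace $\mathfrak b\subset C(X,\g)$ carries a vector space topology, finer than the uniform one, such that for each $A\in\mathfrak B$ the formula $b\mapsto e^bA$ defines a continuous map $\mathfrak b\to\mathfrak B$.
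\end{definition}

We say that $f$ is \emph{not periodic on} $\supp\mu$ if no iterate $f^k$, $k\geq1$, is the identity on $\supp\mu$. The next two statements are Theorem 1 and Corollary 1 of \cite{X}.

\begin{thm}\label{main}
If $f$ is not periodic on $\supp\mu$, then $\{A:L(A)>0\}$ is dense in every ample $\mathfrak B\subset C(X,Sp(2d,\RR))$.
\end{thm}

\begin{corr}\label{groups}
Theorem \ref{main} also holds for $HSp(2d)$, $SHSp(2d)$, $U(d,d)$ and $SU(d,d)$.
\end{corr}

\subsection{Main idea of the proof, novelty and some remarks}
The proofs in \cite{A,X} first establish density in $C(X,G)$. This takes Kotani theory, Kotani's theorem on finitely valued processes \cite{K}, a semicontinuity argument, and a separate study of periodic orbits. Most of \cite{X} is devoted to extending these tools to higher dimension. A regularization formula then carries the result over to $\mathfrak B$.

We bypass that first stage. After a change of basis $G\subset U(d,d)$, and we measure the size of a matrix by $\ell(M)=\ln|\det\alpha|$, where $\alpha$ is its upper left block. Suppose that $L=0$ near $A$ in $\mathfrak B$. For a suitable $b\in\mathfrak b$ and an invariant probability $\nu$ obtained by restricting $\mu$, consider
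\begin{equation}\label{Q}
Q_n(a)=\frac1n\int_{-1}^1\int_X(1-t^2)^3\,\dds\ell\big((e^{sa}e^{tb}A)^n(x)\big)\,d\nu(x)\,dt .
\end{equation}
A contour integral in $t$ gives $Q_n(a)=O(\norm a^2/n)$. Only the uniform norm of $a$ appears, so the bound holds for all bounded Borel $a$. We may then give $a$ independent random signs along orbit segments of length $n$, which removes the mixed terms from the second derivative. A signed sum of the remaining terms over a basis of $\g$ is the Casimir operator applied to $\ell$, and this is a positive constant. For large $n$ the two computations contradict each other.

Several ingredients come from earlier work. Averaging along a monotonic direction and moving to a semicircle, with the help of the factor $1-z^2$, is Avila's idea \cite{A}; Theorem \ref{key} is a finite-scale relative of his regularization formula. Monotonic families are due to A.~Avila and R.~Krikorian \cite{AK}, who also use a second derivative to obtain positive exponents for premonotonic quasiperiodic cocycles. The function $\ell$ underlies the Herman--Avila--Bochi formula \cite{H,AB} and its extension by C.~Sadel \cite{S}. The facts in Section \ref{geom} are classical in substance: Lemmas \ref{add} and \ref{expo} concern the contraction semigroup of the matrix disc (see \cite{C}), and Lemma \ref{cas} says that a K\"ahler potential has constant Laplacian. Cancelling mixed terms by independence is familiar from weak disorder expansions (see \cite{LSS}), and an auxiliary random parameter is encoded in a sampling function in \cite{AD2}. What is new, to our knowledge, is the comparison of a uniform finite-scale bound with the Casimir identity. No result of these papers is used in the proof.

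Xu also treats Schr\"odinger operators on a strip, where only the potential is perturbed. Those are separate statements and we do not reprove them.

\subsection{The structure of the paper}
Section \ref{geom} contains three lemmas on matrices. Section \ref{complex} proves the $O(1/n)$ bound. Theorem \ref{main} is proved in Section \ref{proofmain} and Corollary \ref{groups} in Section \ref{rest}.

\section{Geometry of the symplectic group}\label{geom}

\subsection{The pseudo unitary model}
Put $j=-iH$. The Cayley matrix
\[
C=\frac1{\sqrt2}\begin{pmatrix}I_d&-iI_d\\I_d&iI_d\end{pmatrix}
\]
is unitary and satisfies $CJC^{-1}=iH=-j$. Conjugation by $C$ affects neither Lyapunov exponents nor ampleness, so we work with $G=C\,Sp(2d,\RR)\,C^{-1}$. The matrices $J$ and $H$ belong to $\mathfrak{sp}(2d,\RR)$ and do not commute. Hence
\begin{equation}\label{hyp}
G\text{ is a closed subgroup of }U(d,d),\text{ and }j\text{ is a non-central element of }\g.
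\end{equation}
We use no other property of $G$.

\subsection{An almost additive function}
Let $h(v)=v^*Hv$ for $v\in\CC^{2d}$. For $0\leq\kappa<1$, let $S_\kappa$ be the set of complex $2d\times2d$ matrices $M$ such that
\[
h(Mv)\geq h(v)+\kappa|Mv|^2\quad\text{for all }v.
\]
Clearly $G\subset S_0$ and $S_\kappa S_0\subset S_\kappa\subset S_0$. In particular $S_\kappa$ is closed under products. Using $d\times d$ blocks, write
\[
M=\begin{pmatrix}\alpha&\beta\\\gamma&\ast\end{pmatrix},\qquad
M'=\begin{pmatrix}\alpha'&\beta'\\\gamma'&\ast\end{pmatrix}.
\]
When $\alpha$ and $\alpha'$ are invertible, set
\[
\ell(M)=\ln|\det\alpha|,\qquad W(M',M)=(\alpha')^{-1}\beta'\gamma\alpha^{-1}.
\]
For $\norm W<1$, we define $\log(I+W)$ by its power series.

\begin{lemma}\label{add}
Let $M,M'\in S_\kappa$. Then $\alpha$ is invertible and $0\leq\ell(M)\leq d\ln\norm M$. Moreover $W=W(M',M)$ satisfies $\norm W<1-\kappa/2$, and
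\begin{equation}\label{defect}
\ell(M'M)-\ell(M')-\ell(M)=\re\tr\log(I+W).
\end{equation}
If $\kappa>0$, then $|\tr\log(I+W)|\leq2d/\kappa$.
\end{lemma}

\begin{proof}
Taking $v=(u,0)$ in the definition of $S_\kappa$ gives
\[
|u|^2+|\gamma u|^2\leq(1-\kappa)|\alpha u|^2.
\]
So the singular values of $\alpha$ lie in $[1,\norm M]$, and $\norm{\gamma\alpha^{-1}}<\sqrt{1-\kappa}\leq1-\kappa/2$. For $v=(-(\alpha')^{-1}\beta'u,u)$, the upper half of $M'v$ vanishes. Thus $h(v)\leq h(M'v)\leq0$, which means that $\norm{(\alpha')^{-1}\beta'}\leq1$. This proves the bound on $W$.

The upper left block of $M'M$ is $\alpha'\alpha+\beta'\gamma=\alpha'(I+W)\alpha$, which gives \eqref{defect}. Finally $|\tr\log(I+W)|\leq d/(1-\norm W)$.
\end{proof}

\begin{lemma}\label{expo}
Let $0\leq\eta\leq1$, and let $c$ be a complex matrix with $\norm c\leq1$. If $\norm{c-c_0-\eta H}\leq\eta/2$ for some $c_0\in\g$, then $e^c\in S_{\eta/8}$.
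\end{lemma}

\begin{proof}
Since $c_0^*H+Hc_0=0$, we have $c^*H+Hc\geq2\eta I-\eta I=\eta I$. Hence for $0\leq\tau\leq1$,
\[
\frac d{d\tau}h(e^{\tau c}v)\geq\eta|e^{\tau c}v|^2\geq\eta e^{-2}|e^cv|^2.
\]
Integrate in $\tau$ and use $e^2<8$.
\end{proof}

\subsection{The Casimir identity}
By Lemma \ref{add}, $\ell$ is a smooth function on $G$.

\begin{lemma}\label{cas}
There are a basis $\xi_1,\dots,\xi_D$ of $\g$, signs $\sigma_r=\pm1$ and a constant $\lambda>0$ such that
\[
\sum_{r=1}^D\sigma_r\,\dds\ell(M'e^{s\xi_r}M)=\lambda\qquad\text{for all }M,M'\in G.
\]
\end{lemma}

\begin{proof}
Every $\xi\in\g$ is the sum of a block diagonal skew-Hermitian matrix and a matrix
\[
p(Y)=\begin{pmatrix}0&Y^*\\Y&0\end{pmatrix},
\]
and then $\frac12[j,\xi]=p(iY)$. Applying this twice shows that $p(iY)$ and $p(Y)$ lie in $\g$. Thus $\g=\mathfrak k\oplus p(V)$, where $\mathfrak k$ is the block diagonal part of $\g$ and $V$ is a \emph{complex} vector space of matrices. Since $j$ is not central, $V\neq0$.

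The real form $\langle\xi,\xi'\rangle=\frac12\tr(\xi\xi')$ on $\g$ is invariant under conjugation by $G$. It is negative definite on $\mathfrak k$, the two summands are orthogonal, and $\langle p(Y),p(Y')\rangle=\re\tr(Y^*Y')$. So there is an orthogonal basis $(\xi_r)$, with $\langle\xi_r,\xi_r\rangle=\sigma_r=\pm1$, made of a basis of $\mathfrak k$ and of the pairs $p(Y),p(iY)$, where $Y$ runs through a complex orthonormal basis of $V$.

Put $N=M'M$ and consider the quadratic form $R(\xi)=\frac{d^2}{ds^2}\big|_{s=0}\ell(Ne^{s\xi})$ on $\g$. The sum in the statement is $\sum_r\sigma_rR(M^{-1}\xi_rM)$. By invariance, this is the trace of $R$ with respect to $\langle\cdot,\cdot\rangle$, so it equals $\sum_r\sigma_rR(\xi_r)$.

If $\xi\in\mathfrak k$, then $e^{s\xi}$ is block diagonal and unitary, so $R(\xi)=0$. Now let $\alpha,\beta$ be the upper blocks of $N$ and put $Z=\alpha^{-1}\beta$. The upper left block of $Ne^{sp(Y)}$ is
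\[
\alpha\Big(I+sZY+\frac{s^2}2Y^*Y+O(s^3)\Big).
\]
Therefore
\[
R(p(Y))=\tr(Y^*Y)-\re\tr\big((ZY)^2\big).
\]
The last term changes sign when $Y$ is replaced by $iY$. Each pair thus contributes $2$, and $\lambda=2\dim_\CC V$.
\end{proof}

\section{Complexification of Lyapunov exponents at a finite scale}\label{complex}

\subsection{Monotonic families}
Let $\Delta=\{(z,w)\in\CC^2:|z|\leq1,\ |w|\leq2\}$.

\begin{definition}
A \emph{family} is a power series $c(z,w)=\sum c_{kl}z^kw^l$, with $c_{kl}\in C(X,\g)$, which converges absolutely in the uniform norm on a neighborhood of $\Delta$. For $0<\epsilon\leq1$, it is \emph{$\epsilon$-monotonic} if
\[
\norm c<1\quad\text{and}\quad\norm{\partial_zc-\epsilon j}+\norm{\partial_wc}<\epsilon/2\qquad\text{on }\Delta.
\]
\end{definition}

By Cauchy's estimates, this condition persists under perturbations that are uniformly small on a fixed neighborhood of $\Delta$.

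Fix $A\in C(X,G)$ and any $f$-invariant probability $\nu$. Given a family $c$, put $A_{z,w}=e^{c(z,w)}A$, which takes values in $G$ when $z$ and $w$ are real. For $s\in[-1,1]$ and $n\geq1$ define
\[
\Phi_n(s)=\Phi_n^c(s)=\frac1n\int_{-1}^1\int_X(1-t^2)^3\,\ell\big(A^n_{t,s}(x)\big)\,d\nu(x)\,dt.
\]
The $s$-derivatives of the integrand are jointly continuous in $(t,s,x)$, so we may differentiate under the integrals.

\subsection{The second derivative estimate}

\begin{thm}\label{key}
Let $c$ be $\epsilon$-monotonic. Suppose there is $s_0\in(0,1]$ such that $L(f,\nu,A_{t,s})=0$ for all real $|t|\leq1$, $|s|\leq s_0$. Then for every $n\geq1$,
\[
|\Phi_n''(0)|\leq\frac Kn,\qquad\text{where }K=\frac{256\pi d}{\epsilon}.
\]
\end{thm}

The point is that $K$ depends neither on $s_0$ nor on $\nu$.

\begin{proof}
Let $s\in[-1,1]$, and consider the points $(z,w)\in\Delta$ with
\begin{equation}\label{region}
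z=t+iy,\qquad|z|\leq1,\qquad y\geq0,\qquad|w-s|\leq y.
\end{equation}
Integrating the derivative of $c$ along the segment from $(t,s)$ to $(z,w)$, and using $ij=H$, we get
\[
\norm{c(z,w)-c(t,s)-\epsilon yH}\leq\epsilon y/2.
\]
By Lemma \ref{expo}, all the matrices $A^n_{z,w}(x)$, $n\geq1$, lie in $S_{\epsilon y/8}$. By Lemma \ref{add}, the function
\[
F_x(z,w)=\tr\log\Big(I+W\big(A^n_{z,w}(f^nx),A^n_{z,w}(x)\big)\Big)
\]
is therefore holomorphic near every point of \eqref{region}. This includes the points with $y=0$, because the inequality $\norm W<1$ is strict. For $y>0$ the same lemma gives $|F_x|\leq16d/(\epsilon y)$, and Cauchy's estimate on the disc $|w-s|\leq y$ gives
\[
|\partial_w^2F_x(z,s)|\leq\frac{32d}{\epsilon y^3}.
\]
On the upper unit semicircle $|1-z^2|=2y$. Moving the path of integration from $[-1,1]$ to this semicircle, we obtain
\[
\Big|\int_{-1}^1(1-t^2)^3\,\partial_w^2F_x(t,s)\,dt\Big|\leq\pi\cdot8\cdot\frac{32d}\epsilon=K.
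\]

By \eqref{defect} and the invariance of $\nu$,
\[
\Phi_{2n}(s)-\Phi_n(s)=\frac1{2n}\re\int_X\int_{-1}^1(1-t^2)^3F_x(t,s)\,dt\,d\nu(x).
\]
Hence $|\Phi_{2n}''-\Phi_n''|\leq K/(2n)$ on $[-1,1]$, for every $n$. Summing over the scales $n,2n,4n,\dots$ gives $|\Phi_n''-\Phi_m''|\leq K/n$ for all $m=2^kn$. So $\Psi=\Phi_n-\Phi_m$ satisfies
\begin{equation}\label{diff}
|\Psi(s)-2\Psi(0)+\Psi(-s)|\leq Ks^2/n\qquad(|s|\leq1).
\end{equation}

We now use the vanishing of the exponent. Since $0\leq\ell(M)\leq d\ln\norm M$ on $G$, bounded convergence shows that $\Phi_m(s)\to0$ as $m\to\infty$, for each $|s|\leq s_0$. For such $s$, \eqref{diff} thus holds with $\Phi_n$ in place of $\Psi$. Divide by $s^2$ and let $s\to0$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

Let $G$ satisfy \eqref{hyp} and let $\mathfrak B\subset C(X,G)$ be ample. Suppose, for a contradiction, that $L$ vanishes on a neighborhood of some $A\in\mathfrak B$. Then there is an open neighborhood $\mathcal U$ of $0$ in $\mathfrak b$ such that $L(e^uA)=0$ for all $u\in\mathcal U$.

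\subsection{Choice of the constants and of the measure}
Since $\mathfrak b$ is dense, it contains some $b_0$ with $\norm{b_0-j}<1/2$. Fix $\epsilon\in(0,1]$ so small that $b=\epsilon b_0$ satisfies $\norm b\leq1/20$ and $tb\in\mathcal U$ for all $t\in[-1,1]$. The family $zb$ is $\epsilon$-monotonic.

For $a\in C(X,\g)$ with $\norm a\leq1/20$, put
\[
c_a(z,w)=\log(e^{wa}e^{zb}),\qquad|z|,|w|<3.
\]
This is well defined and holomorphic, because $\norm{e^{wa}e^{zb}-I}\leq e^{3/10}-1<1$. By the Baker--Campbell--Hausdorff formula, its Taylor coefficients are real linear combinations of $a$, $b$ and their iterated brackets. So $c_a$ is a family. We have $c_a(z,0)=zb$, and $c_a\to zb$ uniformly as $\norm a\to0$. Fix $\delta\in(0,1/20]$ such that $c_a$ is $\epsilon$-monotonic whenever $\norm a\leq\delta$.

The constants $\epsilon$, $\delta$ and $K=256\pi d/\epsilon$ are now fixed. Let $n\geq1$ be arbitrary. The set
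\[
X_n=\{x\in X:f^kx\neq x\text{ for }1\leq k\leq n\}
\]
is open and invariant. It meets $\supp\mu$, since otherwise $f^{n!}$ would be the identity there. Hence $\mu(X_n)>0$. Let $\nu$ be the normalized restriction of $\mu$ to $X_n$. It is invariant, and since $\ln\norm M\geq0$ on $G$,
\begin{equation}\label{zero}
0\leq L(f,\nu,e^uA)\leq L(f,\mu,e^uA)/\mu(X_n)=0\qquad\text{for all }u\in\mathcal U.
\end{equation}

\subsection{Bounded perturbations}
Put $B_t=e^{tb}A$. The formula
\[
q_{t,x}(a_0,\dots,a_{n-1})=\dds\ell\big(e^{sa_{n-1}}B_t(f^{n-1}x)\cdots e^{sa_0}B_t(x)\big)
\]
defines a quadratic form on $\g^n$, depending continuously on $(t,x)$. For a bounded Borel map $a:X\to\g$, the quantity \eqref{Q} is
\begin{equation}\label{Qq}
Q_n(a)=\frac1n\int_{-1}^1\int_X(1-t^2)^3\,q_{t,x}\big(a(x),\dots,a(f^{n-1}x)\big)\,d\nu(x)\,dt.
\end{equation}

\begin{lemma}\label{bounded}
Every bounded Borel map $a:X\to\g$ satisfies $|Q_n(a)|\leq K\norm a^2/(\delta^2n)$.
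\end{lemma}

\begin{proof}
By homogeneity it suffices to show that $|Q_n(a)|\leq K/n$ when $\norm a\leq\delta$.

Suppose first that $a$ is continuous, so that $Q_n(a)=(\Phi_n^{c_a})''(0)$. Truncate the Taylor series of $c_a-zb$ and approximate the remaining coefficients by elements of $\mathfrak b$. This exhibits $c_a$ as a uniform limit, on $|z|,|w|\leq5/2$, of families
\[
c(z,w)=zb+wP(z,w),\qquad P\text{ a polynomial with coefficients in }\mathfrak b.
\]
Those close enough to $c_a$ are $\epsilon$-monotonic. Each of them defines a continuous map $\RR^2\to\mathfrak b$ which sends $[-1,1]\times\{0\}$ into $\mathcal U$. By compactness it sends $[-1,1]\times[-s_0,s_0]$ into $\mathcal U$, for some $s_0\in(0,1]$ depending on $P$. By \eqref{zero} and Theorem \ref{key}, $|(\Phi_n^c)''(0)|\leq K/n$. As $c\to c_a$, the derivatives of $c$ also converge uniformly on $\Delta$. Since $n$ is fixed, $(\Phi_n^c)''(0)\to Q_n(a)$, and the bound follows.

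A Borel map into the closed $\delta$-ball of $\g$ is the $\nu$-almost everywhere limit of a sequence of continuous maps into that ball. The general case follows from \eqref{Qq}, by invariance of $\nu$ and bounded convergence.
\end{proof}

\subsection{Random signs}
Each point of $X_n$ has an open neighborhood disjoint from its first $n$ images under $f$. Countably many of these neighborhoods cover $X_n$. So there is a countable Borel partition $\{E_m\}$ of $X_n$ such that, for every $x\in X_n$, the points $x,fx,\dots,f^{n-1}x$ lie in different atoms.

Let $\omega_m=\pm1$ be independent fair signs. Put $\phi=\omega_m$ on $E_m$ and $\phi=0$ outside $X_n$. For each $x\in X_n$, the signs $\phi(x),\dots,\phi(f^{n-1}x)$ are independent. Taking expectations therefore removes the mixed terms of $q_{t,x}$: for every $\xi\in\g$,
\[
\EE\,q_{t,x}\big(\phi(x)\xi,\dots,\phi(f^{n-1}x)\xi\big)=\sum_{k=0}^{n-1}\dds\ell(M_k'e^{s\xi}M_k).
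\]
Here $M_k=B_t^{k+1}(x)$ and $M_k'=B_t^{n-k-1}(f^{k+1}x)$, with $B_t^0=I$. These matrices lie in $G$ and do not depend on $\xi$.

Take $\xi=\xi_r$, multiply by $\sigma_r$ and sum over $r$. By Lemma \ref{cas} the right side becomes $n\lambda$, for every $t$ and every $x\in X_n$. Now \eqref{Qq}, Fubini's theorem and Lemma \ref{bounded} give
\[
\lambda\int_{-1}^1(1-t^2)^3\,dt=\sum_{r=1}^D\sigma_r\,\EE\,Q_n(\phi\,\xi_r)\leq\frac K{\delta^2n}\sum_{r=1}^D\norm{\xi_r}^2.
\]
The left side is positive, and $\lambda$, $K$, $\delta$ and the $\xi_r$ do not depend on $n$. For large $n$ this is a contradiction. Theorem \ref{main} is proved. \qed

\section{The proof of Corollary \ref{groups}}\label{rest}

Section \ref{proofmain} applies to every group satisfying \eqref{hyp}. The groups $U(d,d)$ and $SU(d,d)$ satisfy it, because they contain $C\,Sp(2d,\RR)\,C^{-1}$. Since $C$ is unitary and $CJC^{-1}=iH$, conjugation by $C$ maps $HSp(2d)$ onto $U(d,d)$ and $SHSp(2d)$ onto $SU(d,d)$. \qed

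\begin{rema}
The argument never uses that the two diagonal blocks of $H$ have the same size. With $H=\diag(I_d,-I_{d'})$ it proves the same statement for $U(d,d')$, for all $d,d'\geq1$.
\end{rema}

\end{document}
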